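\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbK{\mathbb{K}}
\def\bbN{\mathbb{N}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\bfb{\mathbf{b}}
\def\bfd{\mathbf{d}}
\def\bfe{\mathbf{e}}
\def\bfk{\mathbf{k}}
\def\bfs{\mathbf{s}}
\def\bfA{\mathbf{A}}
\def\fmod{\mathrm{mod}}
\def\grmod{\mathrm{grmod}}
\def\op{\mathrm{op}}
\def\Pol{\mathrm{Pol}}
\def\IC{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}

\title{Admissible gradings and the radical filtration}
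\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maksimau's theorem that every admissible grading of a cyclotomic $q$-Schur algebra is Morita equivalent to its Koszul grading. No decomposition number is computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix integers $e>1$ and $l>0$, put $I=\bbZ/e\bbZ$ and choose $\bfs\in I^l$. The blocks $S^\bfs_\bfd$ of the cyclotomic $q$-Schur algebras with these parameters are indexed by elements $\bfd\in\bbN I$. Over $\bbC$, the module category of $S^\bfs_\bfd$ is equivalent to a truncation $\bfA$ of an affine parabolic category $\calO$ by \cite{R}, \cite{RSVV}, and the basic algebra $S^\calO$ of $\bfA$ carries a Koszul grading by \cite{SVV}. A second grading of $S^\bfs_\bfd$ comes from the quiver Schur algebra of \cite{SW}. It belongs to the class of \emph{admissible gradings} introduced by Maksimau \cite{Mak}, see Section \ref{subs_adm}. Each admissible grading determines a graded basic algebra ${}^bS^\bfs_\bfd$.

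Our aim is a new proof of the main result of \cite{Mak}. It is completed in Section \ref{subs_main}.

\begin{thm}
\label{thm_intro}
For every admissible grading of $S^\bfs_\bfd$, the graded algebras ${}^bS^\bfs_\bfd$ and $S^\calO$ are isomorphic.
\end{thm}

The proof in \cite{Mak} follows the method of Hu and Mathas \cite{HM2} for the linear quiver. It computes the graded decomposition numbers of affine parabolic category $\calO$ by Kazhdan--Lusztig theory, matches them with those of the Hecke algebra by \cite{BK2} and \cite{U}, and then builds the isomorphism from rigid projective modules. Webster \cite[Sec.~6]{Web1} replaces the last step by the numerical criterion of Koszulity. His argument still needs the equality of the two graded Cartan matrices, which comes from canonical bases. Another proof of Koszulity, in \cite{Web2}, uses the geometry of affine quiver varieties.

We show that a single inequality suffices. If the endomorphism ring of one projective module over the Hecke algebra vanishes in degrees $>n$, and if the $n$th power of the radical of ${}^bS^\bfs_\bfd$ is nonzero, then the two gradings agree. To verify this, we construct a projective module whose endomorphism ring is local, has top degree $2w$, and contains a nonzero product of $w$ elements of degree $2$. A quasi-hereditary algebra has no loops in its quiver, so each of these elements lies in the square of the radical, and we can take $n=2w$.

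As in \cite{Mak}, we take as given the ungraded equivalence with $\bfA$ and the existence of the Koszul grading of $S^\calO$, which form the setting of the theorem. The comparison of the gradings uses only the Pieri rule and the characteristic-free results stated in Theorems \ref{thm_KK} and \ref{thm_schur}.

Several ideas have earlier sources. Comparing gradings through projective-injective modules and the Schur functor is the strategy of \cite{HM2} and \cite{Mak}. Symmetrizing forms on endomorphism rings of graded projective-injective modules are studied in \cite{HL}. The role of Grassmannians in $\mathfrak{sl}_2$-categorification is due to Chuang and Rouquier \cite{CR}, and the inductive step of Proposition \ref{prop_idem} is a variant for projective modules of \cite[Prop.~5.20]{CR}. The residue sequences arising there are piecewise dominant in the sense of Hu and Shi \cite{HS}, who use such sequences to produce elements of top degree in the cocenter.

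\section{Admissible gradings and the radical filtration}

The ground field $\bfk$ has characteristic zero and contains a primitive $e$th root of unity $\zeta$. Gradings are by $\bbZ$. For a finite dimensional algebra $A$, we write $\fmod(A)$ for the category of finite dimensional left modules. If $A$ is graded, then $\grmod(A)$ is its graded version, with the shift $M\langle 1\rangle_k=M_{k-1}$. A \emph{graded lift} of a functor between module categories is a functor between their graded versions that commutes with the shift and gives back the original functor when gradings are forgotten.

\subsection{Tight gradings}

A grading of a finite dimensional algebra $A$ is \emph{positive} if $A_{<0}=0$ and $A_0$ is semisimple. In this case the radical $J$ of $A$ equals $A_{>0}$, so $J^k\subset A_{\geqslant k}$. A positive grading is \emph{tight} if $J^k=A_{\geqslant k}$ for all $k\geqslant 0$. Koszul gradings are tight, because a Koszul algebra is generated by $A_0$ and $A_1$, see \cite[Sec.~2.3]{BGS}.

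A tightly graded algebra is isomorphic to $\bigoplus_k J^k/J^{k+1}$. This proves the following lemma, compare \cite[Cor.~2.5.2]{BGS}.

\begin{lem}
\label{lem_unique}
Two tightly graded algebras that are isomorphic as algebras are isomorphic as graded algebras. \qed
\end{lem}

A \emph{symmetrizing form} on a finite dimensional algebra $B$ is a linear form that vanishes on commutators and whose kernel contains no nonzero ideal. The algebra is \emph{symmetric} if it has such a form. The next fact is standard.

\begin{lem}
\label{lem_form}
A graded algebra $B$ that is symmetric and indecomposable has a symmetrizing form supported in a single degree.
\end{lem}

\begin{proof}
Let $\tau$ be a symmetrizing form, and let $\tau_k$ be its composition with the projection onto $B_k$. Each $\tau_k$ vanishes on commutators, so $\tau_k(x)=\tau(z_kx)$ for a central element $z_k$. We have $\sum_k z_k=1$ and the center of $B$ is local. Hence some $z_k$ is invertible, and the corresponding $\tau_k$ is a symmetrizing form.
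\end{proof}

\begin{prop}
\label{prop_crit}
Let $A$ be a finite dimensional positively graded algebra with radical $J$. Let $\epsilon\in A_0$ be an idempotent and put $B=\epsilon A\epsilon$. Assume that
\begin{itemize}
\item[(a)] $B$ is symmetric and indecomposable,
\item[(b)] $\epsilon AxA\epsilon\neq 0$ for every nonzero $x\in A$,
\item[(c)] there are a nonzero idempotent $f\in B_0$ and an integer $n\geqslant 0$ such that $(fAf)_{>n}=0$ and $J^n\neq 0$.
\end{itemize}
If the algebra $A$ admits a tight grading, then the given grading is tight.
\end{prop}

\begin{proof}
By Lemma \ref{lem_form}, the algebra $B$ has a symmetrizing form $\tau$ supported in one degree. This degree is at most $n$, because $\tau(fBf)=\tau(BfB)\neq 0$. So $\tau$ kills the ideal $B_{>n}$, and therefore
\begin{equation}
\label{eq_top}
B_{>n}=0.
\end{equation}

Let $A=\bigoplus_k A^{(k)}$ be a tight grading. Lower indices still refer to the given grading. The component of $\epsilon$ in $A^{(0)}$ is an idempotent congruent to $\epsilon$ modulo $J$, hence conjugate to $\epsilon$. After moving the tight grading by an inner automorphism, we may thus assume that $\epsilon\in A^{(0)}$. Then $B$ inherits a second grading, and Lemma \ref{lem_form} gives a symmetrizing form $\sigma$ supported on one component $B^{(m)}$.

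Take $x\in J^k\setminus J^{k+1}$. Its component $x'$ in $A^{(k)}$ is nonzero, so $\epsilon Ax'A\epsilon$ is a nonzero ideal of $B$ by (b). Hence $\sigma(\alpha x'\beta)\neq 0$ for some $\alpha\in\epsilon A^{(s)}$ and $\beta\in A^{(t)}\epsilon$. Since $\alpha x'\beta$ is the component of $\alpha x\beta$ in $A^{(s+k+t)}$, we obtain
\begin{equation}
\label{eq_extend}
s+k+t=m,\qquad \alpha x\beta\neq 0.
\end{equation}
By (c) we have $J^n\neq J^{n+1}$. So we may apply this with $k=n$, and we get $m\geqslant n$.

Now let $k$ be arbitrary. We have $\alpha\in J^s\subset A_{\geqslant s}$ and $\beta\in J^t\subset A_{\geqslant t}$. If $x$ were in $A_{>k}$, then \eqref{eq_extend} would make $\alpha x\beta$ a nonzero element of $B_{>m}$, contradicting \eqref{eq_top}. Thus $J^k\cap A_{>k}\subset J^{k+1}$ for every $k$. Induction on $k$ gives $A_{\geqslant k}=J^k$.
\end{proof}

\subsection{Nil-Hecke algebra}

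Put $\Pol_n=\bfk[y_1,\dots,y_n]$ with $\deg y_k=2$, and let $Z_n$ be the subring of symmetric polynomials. The nil-Hecke algebra $N_n$ is the algebra of operators on $\Pol_n$ generated by the multiplications by the $y_k$ and by the divided differences. The graded $Z_n$-module $\Pol_n$ is free of rank $n!$, and
\[
N_n=\End_{Z_n}(\Pol_n),
\]
see \cite[Sec.~2.2]{KL}. A homogeneous basis of $\Pol_n$ identifies $N_n$ with a matrix algebra over its center $Z_n$. Let $p_n$ be a diagonal matrix unit. It is an idempotent of degree $0$. We have $N_np_nN_n=N_n$, and $N_n\simeq (N_np_n)^{\oplus n!}$ as ungraded left modules. For $a\leqslant n$, we embed $N_a$ in $N_n$ using the first $a$ variables.

\begin{lem}
\label{lem_grass}
Let $1\leqslant a\leqslant n$. Put $t=\binom na$, $r=a(n-a)$ and $z=y_1+\dots+y_a$. There are homogeneous elements $u_1,\dots,u_t\in Z_a$ such that
\begin{itemize}
\item[(a)] their degrees lie in $[0,2r]$, exactly one of them has degree $0$, and $u_t=z^r$,
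\item[(b)] they are part of a $Z_n$-basis of $\Pol_n$.
\end{itemize}
\end{lem}

\begin{proof}
The image of $Z_a$ in the coinvariant algebra $\Pol_n/(Z_n)_{>0}\Pol_n$ is the cohomology ring of the Grassmannian of $a$-planes in $\bbC^n$. The Schur polynomials of the partitions contained in the $a\times(n-a)$ rectangle form a basis of this image, and the other Schur polynomials map to zero, see \cite[Ch.~9,~10]{Ful}.

By the Pieri rule, $z^r$ maps to the Schur polynomial of the rectangle multiplied by the number of standard tableaux of that shape. This number is nonzero in $\bfk$. So we may replace the rectangular Schur polynomial by $z^r$ in this basis, and we get (a). Part (b) holds because any homogeneous lift of a basis of the coinvariant algebra is a $Z_n$-basis of $\Pol_n$.
\end{proof}

\subsection{Cyclotomic KLR algebra}

For $\bfd=\sum_i d_i\cdot i\in\bbN I$, let $R_\bfd$ be the cyclotomic KLR algebra attached to $\bfs$, $\bfd$ and the cyclic quiver with vertex set $I$, with its usual grading, see \cite{BK1}. It is finite dimensional, and it equals $\bfk$ for $\bfd=0$. We put $R_\bfd=0$ for $\bfd\in\bbZ I\setminus\bbN I$.

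Fix $i\in I$. The dots and crossings on $a$ strands labelled $i$ satisfy the relations of $N_a$. Placing these strands to the right of a diagram gives a graded algebra homomorphism
\[
\iota_a\colon R_\bfb\otimes N_a\to R_{\bfb+ai},
\]
which is not unital in general. For $a\leqslant n$ and $\xi\in R_\bfb\otimes N_a$ we have
\begin{equation}
\label{eq_assoc}
\iota_n(\xi)=\iota_{n-a}(\iota_a(\xi)\otimes 1).
\end{equation}
For $M\in\fmod(R_\bfb)$ and $M'\in\fmod(R_{\bfb+i})$, put
\[
F_iM=R_{\bfb+i}\,\iota_1(1\otimes 1)\otimes_{R_\bfb}M,\qquad E_iM'=\iota_1(1\otimes 1)M'.
\]
The functor $F_i$ is left adjoint to $E_i$. Its powers are given by $F_i^aM=R_{\bfb+ai}\,\iota_a(1\otimes 1)\otimes_{R_\bfb}M$.

Let $V_\bfd$ be the Grothendieck group of $\fmod(R_\bfd)$ tensored with $\bbQ$, and let $c_i$ be the multiplicity of $i$ in $\bfs$. We use the following ungraded consequence of \cite[Sec.~4--6]{KK}. In terms of Hecke algebras, it describes the classical $i$-restriction and $i$-induction functors, see also \cite[Sec.~7.2]{CR}.

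\begin{thm}
\label{thm_KK}
The functors $E_i$ and $F_i$ are exact. They make $\bigoplus_\bfd V_\bfd$ an integrable $\mathfrak{sl}_2$-module, in which $V_\bfd$ has weight $c_i-2d_i+d_{i-1}+d_{i+1}$. \qed
\end{thm}

\begin{lem}
\label{lem_string}
Let $\bfd=\bfb+ai$ with $a\geqslant 1$. Assume that $R_\bfb$ and $R_\bfd$ are nonzero, and that $R_{\bfb-ki}=0$ for all $k>0$. Let $n$ be the weight of $V_\bfb$.
\begin{itemize}
\item[(a)] We have $a\leqslant n$.
\item[(b)] We have $\iota_n(x\otimes 1)\neq 0$ for every nonzero $x\in R_\bfb$.
\item[(c)] If $f'\in R_\bfb$ is an idempotent and $f=\iota_a(f'\otimes p_a)$, then
\[
\dim fR_\bfd f=\binom na\dim f'R_\bfb f'.
\]
\end{itemize}
\end{lem}

\begin{proof}
The integrable $\mathfrak{sl}_2$-module $\bigoplus_{k\geqslant 0}V_{\bfb+ki}$ has largest weight $n$. It has the weight $n-2a$, hence also the weight $2a-n$. This gives (a). Moreover, the class of any nonzero $M\in\fmod(R_\bfb)$ is a highest weight vector of weight $n$. Therefore
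\begin{equation}
\label{eq_sl2}
F_i^nM\neq 0,\qquad [E_i^aF_i^aM]=(a!)^2\binom na[M].
\end{equation}

The functor $F_i^n$ is exact and kills no nonzero object of $\fmod(R_\bfb)$, so it is faithful on this category. It sends right multiplication by $x$ on $R_\bfb$ to right multiplication by $\iota_n(x\otimes 1)$. This gives (b).

Finally, put $M=R_\bfb f'$. Then $F_i^aM=R_\bfd\,\iota_a(f'\otimes 1)\simeq(R_\bfd f)^{\oplus a!}$. Using the adjunction, the projectivity of $M$ and \eqref{eq_sl2}, we get
\begin{align*}
(a!)^2\dim fR_\bfd f&=\dim\End_{R_\bfd}(F_i^aM)\\
&=\dim\Hom_{R_\bfb}(M,E_i^aF_i^aM)=(a!)^2\binom na\dim f'R_\bfb f'.\qedhere
\end{align*}
\end{proof}

\subsection{A primitive idempotent}

For a graded algebra $C$, let $(C_2)^w$ be the span of the products of $w$ elements of degree $2$. The empty product is the unit.

\begin{prop}
\label{prop_idem}
Assume that $R_\bfd\neq 0$. There are an idempotent $f\in R_\bfd$ of degree $0$ and an integer $w\geqslant 0$ such that the algebra $C=fR_\bfd f$ satisfies
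\[
C=\bigoplus_{k=0}^{2w}C_k,\qquad \dim C_0=1,\qquad (C_2)^w\neq 0.
\]
\end{prop}

\begin{proof}
We argue by induction on $\sum_i d_i$. For $\bfd=0$ take $f=1$ and $w=0$.

Let $\bfd\neq 0$. The unit of $R_\bfd$ is the sum over $i\in I$ of the images of the units of $R_{\bfd-i}\otimes N_1$. So $R_{\bfd-i}\neq 0$ for some $i$. Take $a\geqslant 1$ maximal such that $R_{\bfd-ai}\neq 0$, and put $\bfb=\bfd-ai$. Then Lemma \ref{lem_string} applies. Let $n$ be as in that lemma, and let $r,z,u_1,\dots,u_t$ be as in Lemma \ref{lem_grass}. The induction hypothesis provides $f'$, $w'$ and $C'$ for $\bfb$. Put
\[
f=\iota_a(f'\otimes p_a),\qquad w=w'+r.
\]
Let $U\subset Z_a$ be the $\bfk$-span of $u_1,\dots,u_t$. We claim that the degree preserving linear map
\[
\phi\colon C'\otimes U\to C,\qquad x\otimes u\mapsto\iota_a(x\otimes p_au)
\]
is bijective. The two spaces have equal dimensions by Lemma \ref{lem_string} (c), so it is enough to prove injectivity.

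Suppose that $\phi$ kills $\xi=\sum_{j=1}^t x_j\otimes u_j$. The $u_j$ are central in $N_a$ and $N_ap_aN_a=N_a$, so $\iota_a(\xi)=0$. By \eqref{eq_assoc}, the element $\xi$ lies in the two-sided ideal $\Ker\iota_n$ of $R_\bfb\otimes N_n$. Extend $u_1,\dots,u_t$ to a $Z_n$-basis $u_1,\dots,u_{n!}$ of $\Pol_n$. The coordinate maps $\pi_k\colon\Pol_n\to Z_n\subset\Pol_n$ belong to $N_n$. Evaluating on a polynomial shows that $\sum_k u_k\pi_ju_{j'}\pi_k=\delta_{jj'}$ in $N_n$. Hence
\[
x_j\otimes 1=\sum_{k=1}^{n!}(1\otimes u_k\pi_j)\,\xi\,(1\otimes\pi_k)\in\Ker\iota_n.
\]
Lemma \ref{lem_string} (b) gives $x_j=0$ for every $j$. The claim is proved.

It follows that $C$ lives in degrees $[0,2w]$ and that $\dim C_0=1$. Finally, choose $v_1,\dots,v_{w'}\in C'_2$ with nonzero product. Then
\[
\iota_a(v_1\otimes p_a)\cdots\iota_a(v_{w'}\otimes p_a)\cdot\iota_a(f'\otimes p_az)^r=\phi(v_1\cdots v_{w'}\otimes z^r)
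\]
is a nonzero product of $w$ elements of $C_2$.
\end{proof}

\begin{rk}
The recursion $w=w'+a(n-a)$ shows that $w$ is the defect of the block. So $2w$ is the degree supporting the symmetrizing form of \cite{HM1}. We will not need this.
\end{rk}

\subsection{Cyclotomic $q$-Schur algebra}

From now on $\bfd$ is fixed. Let $H$ be the summand indexed by $\bfd$ of the cyclotomic Hecke algebra with parameters $\zeta$ and $\zeta^{s_1},\dots,\zeta^{s_l}$. Let $S=S^\bfs_\bfd$ be the corresponding summand of the cyclotomic $q$-Schur algebra of \cite{DJM}. We assume that they are nonzero, and we abbreviate $R=R_\bfd$.

The Weyl modules $\Delta^\lambda$ of $S$ are indexed by a poset of $l$-partitions. We write $L^\lambda$ for the top of $\Delta^\lambda$ and $P^\lambda$ for its projective cover.

\begin{thm}
\label{thm_schur}
The following hold.
\begin{itemize}
\item[(a)] The algebra $H$ is symmetric \cite{MM} and indecomposable \cite{LM}. It is isomorphic to $R$ by \cite{BK1}, \cite{R0}.
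\item[(b)] The algebra $S$ is split quasi-hereditary with standard modules $\Delta^\lambda$, see \cite{DJM}. In particular $[\Delta^\lambda:L^\lambda]=1$, and the kernel of $P^\lambda\to\Delta^\lambda$ is filtered by modules $\Delta^\nu$ with $\nu>\lambda$.
\item[(c)] There is an idempotent $\bfe\in S$ with $\bfe S\bfe\simeq H$ such that the Schur functor $F\colon M\mapsto\bfe M$ is fully faithful on projective modules. This is the double centralizer property, see \cite[Sec.~5]{Mat} and \cite[Prop.~4.33]{R}. \qed
\end{itemize}
\end{thm}

We identify $H$ with the graded algebra $R$ by the Brundan--Kleshchev isomorphism. Thus $F$ takes values in $\fmod(R)$. We record a standard consequence of (b).

\begin{lem}
\label{lem_loops}
If $M\in\fmod(S)$ has no composition factor $L^\nu$ with $\nu>\lambda$, then every morphism $P^\lambda\to M$ factors through $\Delta^\lambda$. In particular $\Ext^1_S(L^\lambda,L^\lambda)=0$.
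\end{lem}

\begin{proof}
The first statement holds because $\Hom_S(\Delta^\nu,M)=0$ for $\nu>\lambda$. A nonsplit self-extension of $L^\lambda$ would therefore be a quotient of $\Delta^\lambda$. This is impossible since $[\Delta^\lambda:L^\lambda]=1$.
\end{proof}

\subsection{Admissible gradings}
\label{subs_adm}

For graded modules $M$ and $L$ with $L$ simple, put $[M:L]_q=\sum_k[M:L\langle k\rangle]q^k$.

\begin{df}
\label{df_adm}
A grading of $S$ is \emph{admissible} if $F$ has a graded lift, and if graded lifts of all $\Delta^\lambda$ and $L^\lambda$ can be chosen so that
\begin{itemize}
\item[(a)] $[\Delta^\lambda:L^\mu]_q\in\delta_{\lambda\mu}+q\bbN[q]$ for all $\lambda,\mu$,
\item[(b)] some equivalence $\overline D\colon\grmod(S)^\op\to\grmod(S)$ sends $L^\lambda\langle k\rangle$ to $L^\lambda\langle -k\rangle$ for all $\lambda,k$.
\end{itemize}
We then grade $P^\lambda$ as the projective cover of $L^\lambda$ in $\grmod(S)$, and we put
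\begin{equation}
\label{eq_basic}
P=\bigoplus_\lambda P^\lambda,\qquad {}^bS=\End_S(P)^\op.
\end{equation}
\end{df}

The definition in \cite[Sec.~2.9]{Mak} also asks that $\overline D$ be an involution, lift an ungraded duality and be compatible with $F$. So every grading that is admissible there is admissible here. Our proof needs still less.

\begin{df}
A grading of $S$ is \emph{weakly admissible} if $F$ has a graded lift, and if the $P^\lambda$ have graded lifts for which the algebra ${}^bS$ in \eqref{eq_basic} is positively graded. Such lifts are then fixed.
\end{df}

\begin{lem}
\label{lem_adm}
An admissible grading is weakly admissible, with the lifts of the $P^\lambda$ from Definition \ref{df_adm}.
\end{lem}

\begin{proof}
Consider a nonsplit exact sequence $0\to L^\mu\langle k\rangle\to M\to L^\lambda\to 0$ in $\grmod(S)$. We claim that $k>0$. Applying $\overline D$ and then $\langle k\rangle$ exchanges $\lambda$ with $\mu$ and keeps $k$. So we may assume that $\mu\not>\lambda$.

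By (a) and Theorem \ref{thm_schur} (b), we have $[\Delta^\lambda:L^\lambda]_q=1$, so the surjection $P^\lambda\to\Delta^\lambda$ has degree $0$. By Lemma \ref{lem_loops}, a surjection $P^\lambda\to M$ of degree $0$ factors through it. Thus $q^k$ occurs in $[\Delta^\lambda:L^\mu]_q-\delta_{\lambda\mu}$, and (a) gives $k>0$.

The radical $J=\Hom_S(P,\rad P)$ of $\End_S(P)$ is a graded ideal. By the claim, $J/J^2\simeq\Hom_S(P,\rad P/\rad^2P)$ lives in positive degrees. The same is then true of $J$, since $J$ is nilpotent. Finally, $J$ has a complement spanned by the projectors onto the $P^\lambda$, and these have degree $0$.
\end{proof}

\subsection{The quiver Schur grading}

This section is needed only for Corollary \ref{coro_QS}. We take $\bfk=\bbC$ and use two facts from \cite{SW} about the cyclotomic quiver Schur algebra $A^\bfs_\bfd$.

First, $A^\bfs_\bfd$ is by construction a graded quotient of a convolution algebra $\tilde A$, see \cite[Sec.~4,~5]{SW}. As in \cite[Thm.~8.6.7]{CG}, we have $\tilde A=\Ext^*_G(\calL,\calL)$ as graded algebras. Here $G=\prod_i GL_{d_i}(\bbC)$, and $\calL$ is a finite direct sum of direct images of shifted constant sheaves on smooth varieties under projective $G$-equivariant maps.

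Second, there is an isomorphism $A^\bfs_\bfd\simeq S$ extending the Brundan--Kleshchev isomorphism, see \cite[Thm.~A and Thm.~6.3]{SW}. That is, $\bfe$ has degree $0$ for the resulting grading of $S$, and $\bfe S\bfe=R$ as graded algebras.

The next lemma is the usual application of the decomposition theorem, compare \cite[Sec.~2.10]{Mak}.

\begin{lem}
\label{lem_QS}
The quiver Schur grading of $S$ is weakly admissible.
\end{lem}

\begin{proof}
By the second fact, $M\mapsto\bfe M$ is a graded lift of $F$.

By the equivariant decomposition theorem \cite{BL}, the complex $\calL$ is a finite direct sum of shifts of simple perverse sheaves. Let $\IC$ be the direct sum of these sheaves, each taken once and without shift. Then $\tilde P=\Ext^*_G(\IC,\calL)$ is a graded projective generator for $\tilde A$, and $\End_{\tilde A}(\tilde P)^\op=\Ext^*_G(\IC,\IC)$. This algebra vanishes in negative degrees, and its component of degree $0$ is a product of division algebras.

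Both properties pass to graded quotients. In particular, they hold for the endomorphism algebra of the graded projective generator $S\otimes_{\tilde A}\tilde P$ of $S$. So this endomorphism algebra is basic and positively graded, and the generator is a direct sum of graded lifts of the $P^\lambda$, each taken once.
\end{proof}

\subsection{Comparison with the Koszul grading}
\label{subs_main}

\begin{thm}
\label{thm_main}
Equip $S$ with a weakly admissible grading. Let $K$ be a tightly graded basic algebra that is Morita equivalent to $S$ as an ungraded $\bfk$-algebra. Then ${}^bS\simeq K$ as graded algebras.
\end{thm}

\begin{proof}
Put $A=\End_S(P)=({}^bS)^\op$. Let $J$ be its radical and let $\epsilon_\lambda\in A_0$ be the projector onto $P^\lambda$. Morita equivalent basic algebras are isomorphic, so $A\simeq K^\op$ as ungraded algebras. In particular $A$ admits a tight grading. By Lemma \ref{lem_unique}, it suffices to check conditions (a), (b), (c) of Proposition \ref{prop_crit}.

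The graded lift of $F$ gives a grading of each $Y^\lambda=F(P^\lambda)$. Put $Y=\bigoplus_\lambda Y^\lambda$. By Theorem \ref{thm_schur} (c), the functor $F$ identifies $A$ with $\End_R(Y)$, and this identification preserves degrees. In particular each $Y^\lambda$ is indecomposable. Let $\epsilon$ be the sum of the $\epsilon_\lambda$ such that $Y^\lambda$ is projective, and put $Q=\epsilon Y$. Since $R=F(S\bfe)$, every indecomposable projective $R$-module is isomorphic to some $Y^\lambda$. Hence $Q$ is a projective generator of $\fmod(R)$.

(a) The algebra $\epsilon A\epsilon=\End_R(Q)$ is Morita equivalent to $R^\op$. So it is symmetric and indecomposable by Theorem \ref{thm_schur} (a).

(b) Since $R$ is symmetric, $Q$ is also an injective cogenerator. Given a nonzero morphism $x\colon Y\to Y$, we can thus find $\beta\colon Q\to Y$ with $x\beta\neq 0$, and then $\alpha\colon Y\to Q$ with $\alpha x\beta\neq 0$.

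(c) Take $f$, $w$ and $C$ from Proposition \ref{prop_idem}. The algebra $C$ is local, so $Rf$ is isomorphic to a summand $Y^\lambda$ of $Q$. Two graded lifts of an indecomposable module are isomorphic up to a shift, see \cite[Lem.~2.5.3]{BGS}. So we may identify the graded algebras $\epsilon_\lambda A\epsilon_\lambda$ and $C^\op$. In particular
\[
(\epsilon_\lambda A\epsilon_\lambda)_{>2w}=0.
\]
By Lemma \ref{lem_loops}, we have $\Ext^1_S(L^\lambda,L^\lambda)=0$, that is, $\epsilon_\lambda J\epsilon_\lambda\subset J^2$. Hence $C_2\subset J^2$, and
\[
0\neq(C_2)^w\subset J^{2w}.
\]
Thus (c) holds for the idempotent $\epsilon_\lambda$ and $n=2w$.
\end{proof}

Now take $\bfk=\bbC$. Let $\bfA$ be the truncated parabolic category $\calO$ of $\widehat{\mathfrak{gl}}_N$ at level $-e-N$ attached to $\bfs$ and $\bfd$ as in \cite[Sec.~2.12,~2.13]{Mak}. Let $S^\calO$ be the opposite endomorphism algebra of its minimal projective generator. We use only the two facts about this basic algebra recalled in the introduction. It is Morita equivalent to $S$ as an ungraded algebra by \cite{R}, \cite{RSVV}, and it has a Koszul grading by \cite[Thm.~6.4]{SVV}.

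\begin{proof}[Proof of Theorem \ref{thm_intro}]
An admissible grading is weakly admissible by Lemma \ref{lem_adm}, and a Koszul grading is tight. Apply Theorem \ref{thm_main} with $K=S^\calO$.
\end{proof}

Using Lemma \ref{lem_QS} in place of Lemma \ref{lem_adm}, we get the Koszulity of the quiver Schur algebra.

\begin{coro}
\label{coro_QS}
The cyclotomic quiver Schur algebra $A^\bfs_\bfd$ is graded Morita equivalent to the Koszul algebra $S^\calO$. \qed
\end{coro}

\begin{rk}
We took $\bfk=\bbC$ because $\bfA$ is defined over $\bbC$. For general $\bfk$, embed $\bfk$ and $\bbC$ in a common extension $\bbK$ of $\bbQ(\zeta)$. The proof of Theorem \ref{thm_main} applies after extending the scalars of $S$, $R$, $P$ and $Y$ to $\bbK$. It gives a graded isomorphism $\bbK\otimes_\bfk{}^bS\simeq\bbK\otimes_\bbC S^\calO$ for every weakly admissible grading. Koszulity of a split algebra is unaffected by field extension, so ${}^bS$ is Koszul over $\bfk$ as well.
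\end{rk}

\end{document}
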